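\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\pos}{pos}

\title{A Simpler and Stronger Hardness Result for Connected $k$-Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The connected $k$-center problem asks for a partition of a metric space into $k$ clusters of small radius, each of which has to be connected in a separately given graph. Eube and R\"oglin ruled out approximation ratios in $o(\log^* k)$, unless $\mathrm{P}=\mathrm{NP}$, by a layered reduction whose analysis rests on a Ramsey-type lemma for tensors.

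We give a short and elementary proof of their theorem. The Ramsey argument is replaced by a binary search for a single cluster, which determines one bit of the name of this cluster in each layer. One construction covers both given and freely chosen centers. The simplification also improves the bound from $\Omega(\log^* k)$ to $\Omega(\log k/\log\log k)$. The best known approximation ratio is $O(\log^2 k)$.
\end{abstract}

\section{Introduction}

In the $k$-center problem one divides a set of points into $k$ clusters and picks a center for each of them, so that no point is far from the center of its cluster. Without further requirements, the best ratio achievable in polynomial time is $2$, unless $\mathrm{P}=\mathrm{NP}$~\cite{HS85,HN79}. In this work the points are also the vertices of a graph, which need not have anything to do with the distances, and every cluster has to be connected in this graph. Ge et al.~\cite{Ge08} proposed this model for data that has both attributes and relationships, such as social networks. Drexler et al.~\cite{Drexler} later arrived at it from an application in geodesy.

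Connectivity makes the problem considerably harder. Ge et al.\ proved NP-hardness already for two clusters. Drexler et al.\ gave an $O(\log^2 k)$-approximation and showed that ratios below $3$ are NP-hard to achieve. They also observed that a $2$-approximation exists if clusters may overlap, and that forbidding overlaps can increase the optimal radius by a factor of $\Omega(\log\log k)$. For the related $k$-median objective we refer to~\cite{Median,CRV26}.

Whether a constant ratio is possible for disjoint clusters was settled by Eube and R\"oglin~\cite{ER}, who proved that it is NP-hard to achieve any ratio in $o(\log^* k)$, even if the centers are part of the input. As far as we know, theirs is the only earlier proof of a superconstant lower bound. It nests 3-SAT gadgets in $L$ layers and places the vertices in a product of $L$ alphabets of rapidly increasing size. A lemma on constant subtensors then finds, in each layer, many gadgets that fail in the same way. This lemma is responsible for the tower-type growth of $k$. A second reduction carries the result from given centers to free centers.

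We reprove this hardness theorem; the algorithmic results of~\cite{ER} are not considered here. Our proof needs no product space, no Ramsey argument, no recursively defined parameters and no second reduction. The only outside fact it uses is the NP-completeness of Set Splitting.

\subsection{Definitions}

We write $[k]=\{1,\ldots,k\}$, and all logarithms are binary.

\begin{definition}
An instance of \emph{connected $k$-center} consists of a graph $G=(V,E)$, a metric $d$ on $V$ and an integer $k\geq 2$. A \emph{solution} is a partition of $V$ into clusters $P_1,\ldots,P_k$ that induce connected subgraphs of $G$, together with a center $c_i\in P_i$ for each $i\in[k]$. The goal is to minimize the \emph{radius} $\max_{i\in[k]}\max_{v\in P_i}d(v,c_i)$. In the \emph{assignment version} the centers are prescribed by the input.
\end{definition}

Our reduction starts from the following problem, also known as hypergraph $2$-coloring.

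\begin{definition}
An instance of \emph{Set Splitting} consists of a nonempty finite set $U$ and a family $\F$ of nonempty subsets of $U$. It is \emph{splittable} if there is a coloring $\chi:U\to\{0,1\}$ under which every $F\in\F$ contains both colors.
\end{definition}

Deciding whether an instance is splittable is NP-complete~\cite{Lovasz}, \cite[Problem SP4]{GJ}.

\subsection{Outline and Our Results}

For $k\geq 2$ let
\[
L=\lceil\log k\rceil
\qquad\text{and}\qquad
\rho(k)=\frac{\log(k/2)}{\log(17L^2)}=\Big(\frac12-o(1)\Big)\frac{\log k}{\log\log k}.
\]
Section~\ref{sec:techniques} explains the idea of the reduction and its relation to earlier constructions. Section~\ref{sec:hardness} contains the complete proof of the following theorem.

\begin{restatable}{theorem}{ThmMain}\label{thm:main}
For every fixed $k$ with $\rho(k)\geq 1$, it is NP-hard to approximate connected $k$-center within a factor of $\rho(k)$, and this also holds for the assignment version. Hence, unless $\mathrm{P}=\mathrm{NP}$, neither version has a polynomial-time algorithm with a ratio in $o(\log k/\log\log k)$, and in particular none with a ratio in $o(\log^* k)$.
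\end{restatable}

\section{Our techniques}\label{sec:techniques}

We place $k$ intended centers in a metric space in which any two moderately large sets come within distance $1$ of each other, while balls of radius $\rho(k)$ cover at most half of the space. For two intended centers $a$ and $b$ at distance at most $1$, a gadget is just a copy of $U$. If the instance is splittable, the gadget can be divided between the clusters of $a$ and $b$ so that every set of $\F$ meets both. Both clusters can then be extended through any one of these sets into the next layer.

Now suppose that the instance is not splittable. Given an arbitrary solution, we name its clusters by strings of $L$ bits. The first bit defines a $2$-coloring of every gadget, so every gadget contains a set of $\F$ on which this bit is constant. By the choice of the metric, one of the two bit values occurs in gadgets of almost all intended centers. The next layer contains a block of new gadgets that can be entered only through the sets with this value. Inside this block the first bit is fixed, and we continue with the second one. After $L$ layers we reach a block that lies in a single cluster but still has vertices at more than half of all positions. This cluster has a large radius.

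Several ingredients come from earlier work. Encoding a Boolean choice by two competing centers goes back to~\cite{Ge08,Drexler}, and the connection between two disjoint connected subgraphs and hypergraph $2$-coloring appears in~\cite{PR11}. From Eube and R\"oglin~\cite{ER} we take the layered architecture, in which there is a separate subinstance for every guess of the violated constraints and this subinstance is cut off from the centers by the guessed vertices. The use of $k+1$ copies to avoid freely chosen centers is theirs as well. The metric comes from the standard construction of expanders by random permutations (see, e.g.,~\cite{HLW06}).

What is new is the measure of progress. In~\cite{ER} each layer has to corrupt one further coordinate of the position of the center, in the same way for a whole product set of gadgets. Here each layer fixes one bit of an arbitrary name, and any large set of surviving positions is good enough.

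\section{Hardness of approximation for connected \texorpdfstring{$k$}{k}-center}\label{sec:hardness}

Fix $k\geq 2$. We begin with the metric in which the vertices will be placed. It depends only on $k$.

\begin{lemma}\label{lem:metric}
There is a metric $\delta$ on $[k]$ with values in $\{0,\ldots,k\}$ such that:
\begin{enumerate}
\item[(a)] For all $X,Y\subseteq[k]$ of size at least $k/(2L)$ there are $a\in X$ and $b\in Y$ with $\delta(a,b)\leq1$.
\item[(b)] For every $c\in[k]$, at most $k/2$ points $a\in[k]$ satisfy $\delta(a,c)\leq\rho(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $8L^2$ permutations of $[k]$ independently and uniformly at random. Let $H$ be the graph on $[k]$ that joins $a$ to $\pi(a)$ for every point $a$ and every chosen permutation $\pi$. Let $\delta$ be the shortest-path distance in $H$, where points in different components get distance $k$.

Every point has at most $16L^2$ neighbors in $H$, and $\rho(k)<k$. So a ball of radius $\rho(k)$ contains at most $(16L^2+1)^{\lfloor\rho(k)\rfloor}\leq(17L^2)^{\rho(k)}=k/2$ points, and (b) always holds.

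For (a), fix $X$ and $Y$ of size at least $k/(2L)$, and reveal the values of one permutation $\pi$ on $X$ one at a time. As long as $Y$ has not been hit, the next value lies in $Y$ with probability at least $|Y|/k$. Therefore
\[
\Pr[\pi(X)\cap Y=\emptyset]\leq(1-|Y|/k)^{|X|}\leq e^{-|X||Y|/k}\leq e^{-k/(4L^2)}.
\]
The probability that this happens for all $8L^2$ permutations is at most $e^{-2k}$. There are at most $4^k<e^{2k}$ choices of $(X,Y)$, so (a) holds with positive probability.
\end{proof}

Now let $(U,\F)$ be an instance of Set Splitting. For $A\subseteq[k]$ we denote the set of close pairs in $A$ by
\[
N(A)=\{(a,b)\in A\times A\mid\delta(a,b)\leq1\}.
\]
Note that $(a,a)\in N(A)$ for all $a\in A$. Our graph is assembled from blocks, which contain one copy of $U$ for every close pair.

\begin{definition}
A \emph{block} $B$ of \emph{type} $A\subseteq[k]$ is a set of new vertices $(a,b,u)$, one for each $(a,b)\in N(A)$ and $u\in U$. A \emph{selection} for $B$ is a map $\sigma:Q\to\F$ defined on some subset $Q\subseteq N(A)$. We write $A_\sigma\subseteq A$ for the set of points that occur in a pair of $Q$, and
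\[
Z_\sigma=\{(a,b,u)\in B\mid (a,b)\in Q,\ u\in\sigma(a,b)\}
\]
for the set of selected vertices.
\end{definition}

The graph $G=(V,E)$ consists of $k$ \emph{anchors} $z_1,\ldots,z_k$ and of blocks arranged in layers $0,\ldots,L$. Every block has a set of vertices called its \emph{entrance}.
\begin{itemize}
\item Layer $0$ consists of $k+1$ blocks of type $[k]$. Each of them has the entrance $\{z_1,\ldots,z_k\}$.
\item For every block $B$ in a layer $l<L$ and every selection $\sigma$ for $B$, layer $l+1$ contains a block $B_\sigma$ of type $A_\sigma$ with entrance $Z_\sigma$. We call it a \emph{child} of $B$.
\item Every vertex of a block is adjacent to every vertex of the entrance of this block. There are no other edges.
\end{itemize}
The vertices have the positions $\pos(z_a)=a$ and $\pos(a,b,u)=a$. For distinct $v,w\in V$ we set
\[
d(v,w)=\max\{1,\ \delta(\pos(v),\pos(w))\}.
\]
As the maximum of the discrete metric and a pseudometric, $d$ is a metric. In the assignment version we prescribe the anchors as centers. Every nonempty block has a nonempty entrance, so $G$ is connected and both versions have a solution.

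The \emph{branch} of a block $B$ is the union of $B$ and all its descendants. The only edges that leave the branch are those between $B$ and its entrance, which gives the following.

\begin{observation}\label{obs:entrance}
Consider any solution and a block $B$ whose branch contains no center. Then every cluster that meets $B$ also meets the entrance of $B$.
\end{observation}

With this observation we can carry out the binary search described in Section~\ref{sec:techniques}.

\begin{lemma}\label{lem:lower}
If $(U,\F)$ is not splittable, then every solution, with any choice of centers, has radius greater than $\rho(k)$.
\end{lemma}

\begin{proof}
Fix a solution and give its $k$ clusters distinct names from $\{0,1\}^L$. The \emph{label} of a vertex is the name of its cluster. The $k+1$ blocks of layer $0$ have disjoint branches, so one of them, say $B^0$, has no center in its branch. Its type is $A^0=[k]$. For $l=1,\ldots,L$ we find a child $B^l$ of $B^{l-1}$, with type $A^l$, such that
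\begin{enumerate}
\item[(i)] the labels of all vertices of $B^l$ agree in their first $l$ bits, and
\item[(ii)] $|A^{l-1}\setminus A^l|<k/(2L)$.
\end{enumerate}
Note that (i) is trivially true for $B^0$. Suppose that $B=B^{l-1}$ has been found, and let $A=A^{l-1}$.

For each $(a,b)\in N(A)$, color every $u\in U$ with the $l$-th bit of the label of the vertex $(a,b,u)\in B$. Since the instance is not splittable, we can pick a set $F_{a,b}\in\F$ that is monochromatic under this coloring. For $i\in\{0,1\}$, let $Q_i$ consist of the pairs $(a,b)$ for which $F_{a,b}$ has color $i$, and let $\sigma_i$ be the selection that maps each $(a,b)\in Q_i$ to $F_{a,b}$.

Every pair of $N(A)$ lies in $Q_0$ or in $Q_1$, so both of its points lie in $A_{\sigma_0}$ or both lie in $A_{\sigma_1}$. Thus there are no $a\in A\setminus A_{\sigma_0}$ and $b\in A\setminus A_{\sigma_1}$ with $\delta(a,b)\leq1$. By Lemma~\ref{lem:metric}(a), we have $|A\setminus A_{\sigma_i}|<k/(2L)$ for some $i$. We choose $B^l=B_{\sigma_i}$, which satisfies (ii).

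The labels on the entrance $Z_{\sigma_i}$ of $B^l$ agree in their first $l-1$ bits because $Z_{\sigma_i}\subseteq B$, and their $l$-th bit is $i$ by the choice of $\sigma_i$. The branch of $B^l$ is part of the branch of $B^0$ and contains no center. By Observation~\ref{obs:entrance}, every label on $B^l$ also occurs on $Z_{\sigma_i}$. This proves (i).

In the end, (i) shows that all of $B^L$ lies in one cluster, and (ii) shows that $|A^L|>k/2$. Let $c$ be the center of this cluster. By Lemma~\ref{lem:metric}(b), some $a\in A^L$ has $\delta(a,\pos(c))>\rho(k)$. For any $u\in U$, the vertex $(a,a,u)\in B^L$ is therefore at distance greater than $\rho(k)$ from its center.
\end{proof}

In the splittable case, the same coloring can be used in all gadgets.

\begin{lemma}\label{lem:upper}
If $(U,\F)$ is splittable, then there is a solution of radius $1$ whose centers are the anchors.
\end{lemma}

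\begin{proof}
Let $\chi$ be a coloring under which every set of $\F$ contains both colors. For each $a\in[k]$ we put $z_a$ into $P_a$. In every block, we put the vertex $(a,b,u)$ into $P_a$ if $\chi(u)=0$ and into $P_b$ if $\chi(u)=1$. Since $\delta(a,b)\leq1$, this vertex has distance $1$ from both $z_a$ and $z_b$.

To see that the clusters are connected, it suffices to show that every vertex $v$ of a block has a neighbor from its own cluster in the entrance of this block. Following such neighbors leads through the earlier layers to the anchor of the cluster. In layer $0$ the claim holds because $v$ is adjacent to all anchors. Otherwise $v$ lies in a child $B_\sigma$, and so $v\in P_e$ for some $e\in A_\sigma$. The point $e$ occurs in a pair $(a,b)$ on which $\sigma$ is defined. As $\sigma(a,b)$ contains both colors, $Z_\sigma$ meets both $P_a$ and $P_b$, and hence $P_e$. The claim follows because $v$ is adjacent to all of $Z_\sigma$.
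\end{proof}

It remains to check that the reduction is efficient. As in~\cite{ER}, the degree of the polynomial depends on the constant $k$.

\begin{lemma}\label{lem:size}
For fixed $k$, the instance $(G,d,k)$ can be computed deterministically in time polynomial in $|U|$ and $|\F|$.
\end{lemma}

\begin{proof}
The metric $\delta$ is a table of constant size that does not depend on the input. A block has at most $k^2|U|$ vertices and at most $(|\F|+1)^{k^2}$ children. Hence
\[
|V|\leq k+(k+1)(L+1)(|\F|+1)^{k^2L}\,k^2|U|,
\]
and the edges and distances can be read off from the definitions.
\end{proof}

The three lemmas together yield our result.

\ThmMain*

\begin{proof}
Suppose that one of the two versions has a polynomial-time $\rho(k)$-approximation for some fixed $k$. Given $(U,\F)$, we compute $(G,d,k)$ by Lemma~\ref{lem:size} and run the algorithm on it. If $(U,\F)$ is splittable, the output has radius at most $\rho(k)$ by Lemma~\ref{lem:upper}. If not, it has radius greater than $\rho(k)$ by Lemma~\ref{lem:lower}. This decides Set Splitting in polynomial time.

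Finally, if an algorithm has a ratio $f(k)\in o(\log k/\log\log k)$, then $\max\{1,f(k)\}\leq\rho(k)$ for some fixed $k$, and the first part applies.
\end{proof}

\end{document}
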